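# Codimension 2 cycles on a cubic threefold over a field of cohomological dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colliot-Thélène and Pirutka proved that a smooth cubic threefold over the function field of a complex curve has no unramified cohomology in degree 3. They deduced the integral Hodge conjecture in degree 4 for fourfolds fibred in cubic threefolds over a curve. We give a proof based on projection from a line. It uses neither the spaces of elliptic quintics and sextics nor the theorem of Graber, Harris and Starr, and it works over every field of characteristic zero and cohomological dimension at most one.

## 1. Introduction

For a smooth connected complex projective variety $Y$, let $Z^4(Y)$ be the cokernel of the cycle map
$$CH^2(Y)\to Hdg^4(Y,\mathbb Z(2)).$$
The integral Hodge conjecture in degree 4 asserts that this group vanishes. When $CH_0(Y)$ is supported on a surface, Colliot-Thélène and Voisin [CTV12, Théorème 1.1] give an isomorphism
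$$H^3_{nr}(\mathbb C(Y)/\mathbb C,\mathbb Q/\mathbb Z(2))\simeq Z^4(Y).\tag{1.1}$$

Voisin [Vo13] studied these groups for one-parameter families of cubic threefolds with at worst nodal fibres. Colliot-Thélène and Pirutka [CTP18] allowed arbitrary singular fibres and obtained the following result.

**Theorem 1.1.** *Let $f:\mathcal X\to\Gamma$ be a proper surjective morphism from a smooth connected complex fourfold to a smooth connected projective curve. Assume that its generic fibre is a smooth cubic threefold. Then $H^3_{nr}(\mathbb C(\mathcal X)/\mathbb C,\mathbb Q/\mathbb Z(2))=0$, and every integral Hodge class of degree $4$ on $\mathcal X$ is algebraic.*

They derive it from the case $k=\mathbb C(\Gamma)$ of the next statement.

**Theorem 1.2.** *Let $k$ be a field of characteristic zero with $\operatorname{cd}(k)\le1$, and let $X\subset\mathbb P^4_k$ be a smooth cubic threefold. Put $G=\operatorname{Gal}(\bar k/k)$ and $\overline X=X\times_k\bar k$. Then:*

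(i) *the map $CH^2(X)\to CH^2(\overline X)^G$ is surjective;*

(ii) *$H^3_{nr}(k(X)/k,\mathbb Q/\mathbb Z(2))=0$.*

The difficulty lies in (i). The proof in [CTP18] starts from the rational connectedness of the general fibres of the Abel–Jacobi maps for elliptic quintics [IM00, MT01] and elliptic sextics [Vo13]. It spreads these maps over the universal cubic, specializes by [HX09], and finds a rational point by [GHS03]. Li, Lin, Pertusi and Zhao [LLPZ24] have since obtained other Abel–Jacobi maps with rationally connected fibres, using Bridgeland stability.

Our proof needs only the vanishing of Brauer groups of fields. It has two steps.

In Section 2 we assume that $X$ contains a sufficiently general line defined over $k$. Projection from this line gives a conic bundle over $\mathbb P^2$. A general invariant class of degree 2 is then represented by a divisor on the surface lying over a plane conic, and invariant divisor classes descend. Since a cubic surface has 27 lines, the cokernel in (i) is always killed by 27.

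In Section 3 we show that a general curve on the Fano surface, in the class attached to a cycle of degree 3, is the curve of jumping lines of one or two bundles of rank 3. These bundles are therefore defined over an extension of degree at most 2, so twice any invariant class of degree 3 descends. Section 4 combines the two steps.

Several ideas come from earlier work. The divisors over plane conics and their parity go back to Mumford, and Beauville [Be02, §3] uses them in his study of rank 2 bundles. Lahoz, Macrì and Stellari [LMS15], following Kuznetsov, relate bundles of rank $r$ on $X$ to Clifford modules on plane curves of degree $r$; see also [Lee21]. Section 3.1 is an elementary version of this relation for $r=3$, by means of the Lazarsfeld–Mukai construction. The count in Theorem 3.1 was suggested by the degree 2 theta map for rank 3 bundles on a curve of genus 2 [La96]. Moving a cycle on the intermediate Jacobian, as in Lemma 2.3, is a device of [Vo13]. The deduction of (ii) and of Theorem 1.1 from (i) is that of [CTP18].

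## 2. One-cycles and the Fano surface

### 2.1. Over an algebraically closed field

Here $k$ is algebraically closed of characteristic zero. Let $S$ be the Fano surface of lines of $X$, and let $p:V\to S$, $q:V\to X$ be the universal line. We use three classical facts.

**(a)** [CG72, Mu74, BS83] The map $p_*q^*:CH^2(X)\to\operatorname{Pic}(S)$ is injective. It identifies the classes of degree $d$ with the points of a component $J_d$ of the Picard scheme, and $J_0=\operatorname{Pic}^0(S)$ has dimension 5. The classes in $J_1$ are ample, of self-intersection 5.

We use the same letter for a class in $CH^2(X)$ and for its image in $\operatorname{Pic}(S)$.

**(b)** [Mu72, Be77] The lines $\ell$ in a dense open subset of $S$, which we call *good*, have the following properties. Let $b:X'\to X$ be the blow-up of $\ell$. Projection from $\ell$ is a conic bundle $\pi:X'\to\mathbb P^2$ whose discriminant $\Delta$ is a smooth quintic. The other lines meeting $\ell$ form a smooth connected curve $C\subset S$ of class $\ell$. The strict transforms $m'$ of the lines $m\in C$ are the components of the singular fibres. This defines an étale double cover $\nu:C\to\Delta$, with involution $m\mapsto\bar m$. In particular $C$ has genus 11.

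**(c)** [Mum71, Mum74] The kernel of $\nu_*:\operatorname{Pic}(C)\to\operatorname{Pic}(\Delta)$ has two components, and $m-\bar m$ does not lie in the neutral component $P$. The function $h^0$ is even on one of the two components of $\nu_*^{-1}(\omega_\Delta)$ and odd on the other.

Fix a good line $\ell$. Let $H$ be the hyperplane class, $e$ the exceptional divisor, and $\phi$ a fibre of $e\to\ell$. Put $h=H-e=\pi^*\mathcal O(1)$, and let $F=h^2$ be the class of a fibre of $\pi$. We have
$$e\cdot\phi=-1,\qquad e\cdot m'=1,\qquad e\cdot F=2,\qquad CH^2(X')=b^*CH^2(X)\oplus\mathbb Z\phi .$$
For a plane curve $Q$, put $\Sigma_Q=\pi^{-1}(Q)$. This surface is smooth if $Q$ is smooth and transverse to $\Delta$.

The ruled surface $p^{-1}(C)$ maps birationally onto $\Sigma_\Delta\subset X'$. As a correspondence it defines $\rho:CH^2(X')\to\operatorname{Pic}(C)$. Base change and the projection formula give
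$$\rho(b^*\xi)=\xi|_C,\qquad \nu_*\rho(z)=\mathcal O_\Delta(z\cdot h).\tag{2.1}$$
If $Q$ is smooth and transverse to $\Delta$, the inverse image of $\Sigma_Q$ in $p^{-1}(C)$ is a reduced union of fibres. Thus, for a divisor $z$ on $\Sigma_Q$,
$$\rho(z)=\sum_{\nu(m)\in Q}(z\cdot m')_{\Sigma_Q}\,[m].\tag{2.2}$$
Since $C$ is ample, the Lefschetz theorem shows that $\operatorname{Pic}^0(S)\to\operatorname{Pic}^0(C)$ is injective. By (2.1), its image is contained in $P$.

**Lemma 2.1.** *Put $\delta=\phi-b^*\ell$. Then $\rho(\delta)\in\ker(\nu_*)\setminus P$, and $\ker\rho=\mathbb ZF$.*

*Proof.* For $m\in C$ we have $\delta=b^*(m-\ell)-m'$. Formula (2.2) gives $\rho(m')=\bar m-m$ and $\rho(F)=0$. The first assertion follows from (c).

Every class on $X'$ can be written $b^*\zeta+a\delta+cF$ with $a\in\{0,1\}$. Suppose that $\rho$ kills it. Taking degrees gives $\deg\zeta=0$, so $\zeta|_C\in P$. Hence $a=0$ and $\zeta|_C=0$, and so $\zeta=0$. ∎

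For $r=1,2,3$, let $T_r$ be the set of effective divisors $\mathfrak d$ on $C$ with $\nu_*\mathfrak d\in|\mathcal O_\Delta(r)|$. It is finite over $|\mathcal O_\Delta(r)|=|\mathcal O_{\mathbb P^2}(r)|$, and so has dimension $2,5,9$ respectively.

**Lemma 2.2.** (i) *For general $\xi\in J_3$ we have $h^0(S,\xi)\le6$.*

(ii) *Outside a subset of $T_3$ of dimension at most $7$, we have $\dim|\mathfrak d|=4$.*

*Proof.* (i) As $\xi$ runs through the fivefold $J_r$, the complete linear systems of the classes $\xi|_C$ are pairwise disjoint subsets of $T_r$. For general $\xi$ this gives $h^0(\xi|_C)\le0,1,5$ when $r=1,2,3$. Now apply the inequality
$$h^0(S,\xi)\le h^0(S,\xi-C)+h^0(\xi|_C)$$
three times. A nonzero class in $J_0$ has no sections, so the bound is $5+1+0=6$.

(ii) Riemann–Roch gives $h^0(\mathfrak d)=5+h^0(K_C-\mathfrak d)$, and $|K_C-\mathfrak d|\subset T_1$. The classes with $\dim|K_C-\mathfrak d|=s\ge0$ therefore form a family of dimension at most $2-s$. Their divisors form a family of dimension at most $(2-s)+(5+s)=7$. ∎

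### 2.2. Over a field of cohomological dimension at most one

Now let $k$ be as in Theorem 1.2. Its finite extensions satisfy the same hypothesis and have trivial Brauer group. The varieties $J_d$ are defined over $k$, and $J_d(k)$ is the set of classes of degree $d$ in $CH^2(\overline X)^G$. We say that such a class *descends* if it comes from $CH^2(X)$.

We use two standard facts about a smooth projective geometrically connected $k$-variety $Y$.

- A simple vector bundle on $\overline Y$ whose isomorphism class is $G$-invariant is defined over $k$, because the obstruction lies in $\operatorname{Br}(k)$. This applies in particular to line bundles.
- Every zero-cycle on $Y$ is rationally equivalent to one supported in a given dense open subset.

**Lemma 2.3.** *Let $n$ be an integer and $U\subset J_d\times_k\bar k$ a dense open subset. Suppose that, for every finite extension $K/k$ and every $\xi\in J_d(K)\cap U$, the class $n\xi$ descends to $K$. Then $n\xi$ descends for every $\xi\in J_d(k)$.*

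*Proof.* After intersecting $U$ with its conjugates, we may assume it is defined over $k$. The zero-cycle $[\xi]$ on $J_d$ is rationally equivalent to a combination $\sum n_i[\xi_i]$ of closed points of $U$. Summation of points in the Picard scheme respects rational equivalence, so
$$\xi=\sum n_i\operatorname{Tr}_{k(\xi_i)/k}(\xi_i).$$
On cycles, the trace is induced by push-forward along $X_{k(\xi_i)}\to X$. ∎

**Proposition 2.4.** *If $X$ contains a good line $\ell$ defined over $k$, then every class $\xi\in CH^2(\overline X)^G$ descends.*

*Proof.* Adding a multiple of $\ell$, we may assume that $\deg\xi=2$. By Lemma 2.3 we may assume that $\xi$ is general in $J_2$.

The classes $\rho(b^*\xi)$ and $\rho(b^*\xi+\delta)$ have norm $\mathcal O_\Delta(2)=\omega_\Delta$. By Lemma 2.1 they lie in different components of $\nu_*^{-1}(\omega_\Delta)$. By (c), there is thus $\xi'\in\{b^*\xi,\,b^*\xi+\delta\}$ with $h^0(\rho(\xi'))$ odd. The line bundle $\rho(\xi')$ is defined over $k$, so it has an effective divisor $\mathfrak d$ defined over $k$. Then $\nu_*\mathfrak d=Q\cap\Delta$ for a unique conic $Q$, also defined over $k$.

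The divisors in $T_2$ whose conic is singular or not transverse to $\Delta$ form a family of dimension 4. Since $J_2$ has dimension 5 and $\xi\mapsto\xi|_C$ is injective, $Q$ is smooth and transverse to $\Delta$ for general $\xi$. In particular, $\mathfrak d$ selects one component in each of the ten singular fibres of $\Sigma_Q\to Q$.

Over $\bar k$ this conic bundle has a section. By adding components of fibres to it, we obtain a class $z\in\operatorname{Pic}(\overline{\Sigma}_Q)$ of degree 1 on the selected components and degree 0 on the others. These conditions determine $z$ up to $\mathbb ZF$. Hence $\sigma\mapsto\sigma z-z$ is a continuous homomorphism $G\to\mathbb ZF$, and must vanish. So $z$ is the class of a divisor defined over $k$.

By (2.2), $\rho(z)=[\mathfrak d]=\rho(\xi')$. Lemma 2.1 gives $\xi'=z+cF$ for some integer $c$. Thus $b_*\xi'$ descends, and it equals $\xi$ or $\xi-\ell$. ∎

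## 3. Bundles of rank 3 and their jumping lines

In this section $k$ is again algebraically closed of characteristic zero.

We first recall the jumping divisor. Let $g:R\to B$ be the projectivization of a rank 2 bundle on a smooth connected variety. Let $E$ be a vector bundle on $R$ which has trivial determinant and is trivial on some fibre. Locally on $B$, the complex $Rg_*E(-1)$ is given by a square matrix. Its determinant defines an effective divisor, supported on the points over which $E$ is nontrivial.

The class of this divisor in $\operatorname{Pic}(B)$ is $g_*c_2(E)$. Indeed, $Rg_*\mathcal O(-1)=0$, and $[E]-\operatorname{rk}E$ is represented in $K_0(R)$ by $-c_2(E)$, modulo classes supported in codimension 3.

Call a vector bundle $E$ of rank 3 on $X$ *admissible* if it is trivial on some line and
$$H^*(X,E)=H^*(X,E(-1))=0.$$
Its determinant is then trivial. Applying the construction above to $q^*E$, we obtain its divisor of jumping lines $D_E\subset S$, of class $c_2(E)$. These definitions involve no choice of a line, which is what will allow Galois descent.

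**Theorem 3.1.** *For general $\xi\in J_3$, the linear system $|\xi|$ on $S$ is nonempty. For general $D\in|\xi|$, there are one or two isomorphism classes of admissible bundles $E$ with $D_E=D$. These bundles are simple.*

For the proof we fix a good line $\ell$ and keep the notation of Section 2.1. Lines disjoint from $\ell$ are regarded as curves on $X'$.

### 3.1. Bundles attached to plane cubics

By a *pair* $(Q,N)$ we mean:

- a plane cubic $Q$ meeting $\Delta$ in 15 distinct points;
- a globally generated line bundle $N$ on $\Sigma_Q$, of degree 1 on the fibres of $\pi$, with $h^0(N)=3$ and no higher cohomology.

In each singular fibre, $N$ has degree 1 on one component and degree 0 on the other. The components of degree 1 form a divisor $\mathfrak d(N)\in T_3$.

Define a vector bundle $E_N$ of rank 3 on $X'$ by the exact sequence
$$0\to E_N^\vee(-h)\to H^0(N)\otimes\mathcal O_{X'}\to N\to0.\tag{3.1}$$
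Dualizing and twisting gives
$$0\to\mathcal O(-h)^3\to E_N\to N^{-1}(2h)\to0.\tag{3.2}$$
From (3.1), $\det E_N$ is trivial and, numerically,
$$c_2(E_N)\equiv[N]-3F,\tag{3.3}$$
where $[N]$ is the one-cycle $c_1(N)\cap[\Sigma_Q]$.

Let $\gamma\subset X'$ be a curve which $\pi$ maps isomorphically onto a line not contained in $Q$. The bundle $E_N|_\gamma$ is trivial if and only if $E_N^\vee(-h)|_\gamma$ has no sections. Restricting (3.1) to $\gamma$ therefore gives
$$E_N|_\gamma\text{ is trivial}\iff\text{no nonzero section of }N\text{ vanishes on }\gamma\cap\Sigma_Q.\tag{3.4}$$
Here $\gamma\cap\Sigma_Q$ is a scheme of length 3.

Finally, $Rb_*\mathcal O(e)=\mathcal O_X$, so for every vector bundle $E$ on $X$,
$$H^*(X',b^*E(-h))=H^*(X,E(-1)).\tag{3.5}$$

**Lemma 3.2.** *Let $(Q,N)$ be a pair with $E_N\simeq b^*E$ for a bundle $E$ on $X$. Then $E$ is admissible and simple, $\deg c_2(E)=3$, $C\not\subset D_E$, and $D_E|_C=\mathfrak d(N)$.*

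*Proof.* The bundle $N^{-1}$ has no cohomology on any fibre, so (3.2) gives $R\pi_*E_N=\mathcal O(-1)^3$. With (3.5), this gives the required vanishing.

Let $m\in C$. By (3.2), $E|_m$ is trivial if $\nu(m)\notin Q$, and has a quotient $\mathcal O(-1)$ if $m\in\mathfrak d(N)$. So $E$ is admissible, $C\not\subset D_E$, and $D_E|_C\ge\mathfrak d(N)$. By (3.3), $\deg c_2(E)=[N]\cdot h=3$. Hence $D_E\cdot C=15$, and the two divisors are equal.

An endomorphism of $E_N$ preserves the subsheaf $\pi^*\pi_*E_N=\mathcal O(-h)^3$ and acts on the quotient by a scalar. After subtracting that scalar, it factors through $\mathcal O(-h)^3$. It is then zero, because $H^0(E_N^\vee(-h))=0$ by (3.1). ∎

**Lemma 3.3.** *Let $E$ be admissible, with $C\not\subset D_E$. Suppose that $\nu_*(D_E|_C)=Q\cap\Delta$ for a smooth cubic $Q$ transverse to $\Delta$. Then $b^*E\simeq E_N$ for a pair $(Q,N)$.*

*Proof.* By (3.5), both $R\pi_*b^*E$ and its twist by $\mathcal O(-1)$ have no cohomology. By Beilinson's theorem [Bei78], such a complex on $\mathbb P^2$ is a sum of shifts of $\mathcal O(-1)$. As $C\not\subset D_E$, the bundle $b^*E$ is trivial on a general singular fibre. Base change to that fibre gives $R\pi_*b^*E=\mathcal O(-1)^3$.

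The evaluation map $\mathcal O(-h)^3\to b^*E$ is an isomorphism along that fibre, so its determinant is a nonzero cubic form on $\mathbb P^2$. This form vanishes at the 15 points of $Q\cap\Delta$, since the fibres over them contain jumping lines. It is therefore an equation of $Q$.

Since $\Sigma_Q$ is smooth, the evaluation map has corank exactly 1 along it. Its cokernel is thus a line bundle on $\Sigma_Q$, which we write as $N^{-1}(2h)$. The direct images of the cokernel vanish, so $N$ has degree 1 on the fibres. Dualizing, we get
$$0\to b^*E^\vee(-h)\to\mathcal O^3\to N\to0.$$
By (3.5) and Serre duality, the cohomology of the first term is dual to that of $E(-1)$, and so vanishes. Hence $(Q,N)$ is a pair, and this sequence is (3.1). ∎

### 3.2. An example over a triangle

We need pairs to which Lemma 3.2 applies, and we need $D_E$ to move when $N$ does. Both can be checked on one example.

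**Lemma 3.4.** *There are lines $m_0,m_1,m_2,m_3$ disjoint from $\ell$ such that:*

- *$m_1,m_2,m_3$ are pairwise disjoint and all meet $m_0$;*
- *the lines $Q_i=\pi(m_i)$, $i=1,2,3$, form a triangle meeting $\Delta$ in $15$ distinct points.*

*Proof.* Take $m_0$ general, and take $m_1,m_2,m_3$ general among the lines meeting it. Such quadruples form an irreducible family. Two general lines of $X$ have a good common transversal, so any two of $m_1,m_2,m_3$ form a general point of $S\times S$. They are therefore disjoint. Their images are two general lines of $\mathbb P^2$, because a smooth hyperplane section through $\ell$ contains lines disjoint from $\ell$.

It remains to see that $Q_3$ avoids the point $x=Q_1\cap Q_2$. By symmetry, $\pi(m_0)$ differs from both $Q_1$ and $Q_2$. It meets them at distinct points, so $m_0$ is disjoint from the conic $\pi^{-1}(x)$. If the general line meeting $m_0$ met this conic, projection from $m_0$ would map the conic onto the discriminant quintic of $m_0$. This is impossible. ∎

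Put $Q=Q_1\cup Q_2\cup Q_3$. The surface $\Sigma_Q$ is the union of three smooth cubic surfaces $\Sigma_i=\pi^{-1}(Q_i)$, meeting along three disjoint smooth conics $F_{ij}$. The line $m_i$ is a section of $\Sigma_i\to Q_i$ of self-intersection $-1$. Put $N_i=\mathcal O_{\Sigma_i}(m_i+h)$. The sequence
$$0\to\mathcal O_{\Sigma_i}(h)\to N_i\to\mathcal O_{m_i}\to0$$
shows that $h^0(N_i)=3$ and that $N_i$ has no higher cohomology.

The $N_i$ have degree 1 on the conics $F_{ij}$, so we can glue them along these conics. Multiplying the gluing on $F_{12}$ by $\lambda\in k^*$ gives line bundles $N_\lambda$ on $\Sigma_Q$. They form an orbit of $\operatorname{Pic}^0(Q)=\mathbb G_m$.

**Proposition 3.5.** *Each $(Q,N_\lambda)$ is a pair. For $\lambda$ outside a finite set $\Lambda$, we have $E_{N_\lambda}\simeq b^*E_\lambda$ for a bundle $E_\lambda$ on $X$. The map $\lambda\mapsto D_{E_\lambda}$ is not constant.*

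*Proof.* *Sections.* The sequence
$$0\to N_\lambda\to\bigoplus N_i\to\bigoplus N_\lambda|_{F_{ij}}\to0$$
gives $h^0-h^1=3$ and $h^2=0$. Consider a section vanishing on $m_1,m_2,m_3$. It vanishes at two points of each $F_{ij}$, hence on $F_{ij}$. On each $\Sigma_i$ it then vanishes on $m_i$ and on two fibres, so it is zero. It follows that $h^1=0$ and that
$$H^0(N_\lambda)\to\bigoplus H^0(\mathcal O_{m_i})$$
is an isomorphism.

Choose a basis $s_1,s_2,s_3$ such that $s_j$ is nowhere zero on $m_j$ and vanishes on the other two lines. If $\{i,j,l\}=\{1,2,3\}$, then $s_j|_{\Sigma_i}$ vanishes on $m_i$ and on $F_{il}$, but not at $m_j\cap F_{ij}$. Hence
$$\operatorname{div}(s_j|_{\Sigma_i})=m_i+F_{il}.\tag{3.6}$$
The common zero locus of $s_j$ and $s_l$ on $\Sigma_i$ is thus $m_i$, where $s_i$ does not vanish. So $N_\lambda$ is globally generated, and $(Q,N_\lambda)$ is a pair.

*A determinant.* By (3.6), a basis for arbitrary $\lambda$ is obtained from the basis for $\lambda=1$ by multiplying $s_2|_{\Sigma_1}$ by $\lambda$ and $s_1|_{\Sigma_2}$ by $\lambda^{-1}$, leaving the other restrictions unchanged.

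Let $\gamma$ be a curve as in (3.4) which avoids $m_1,m_2,m_3$ and the $F_{ij}$. Put $x_i=\gamma\cap\Sigma_i$, and let $a_{ij}$ be the value of $s_j$ at $x_i$ for $\lambda=1$. Then $E_{N_\lambda}|_\gamma$ is nontrivial exactly when $\lambda$ is a zero of
$$f_\gamma(\lambda)=\det\begin{pmatrix}a_{11}&\lambda a_{12}&a_{13}\\ \lambda^{-1}a_{21}&a_{22}&a_{23}\\ a_{31}&a_{32}&a_{33}\end{pmatrix}
=a_{12}a_{23}a_{31}\,\lambda+c+a_{21}a_{32}a_{13}\,\lambda^{-1},$$
where $c$ is independent of $\lambda$. By (3.6), $a_{ij}\ne0$ for $i\ne j$. So $f_\gamma$ has a finite, nonempty set of zeros in $k^*$.

*Passing to $X$.* Take for $\gamma$ a general fibre $\phi$ of $e\to\ell$, and let $\Lambda$ be the set of zeros of $f_\phi$. For $\lambda\notin\Lambda$, the bundle $E_{N_\lambda}|_e$ has a jumping divisor on $\ell$. By (3.3), its degree is
$$c_2(E_{N_\lambda})\cdot e=(m_1+m_2+m_3)\cdot e=0.$$
So $E_{N_\lambda}$ is trivial on every fibre of $e\to\ell$. On a smooth blow-up, a bundle with this property is a pull-back [Is83].

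*The divisor moves.* The evaluation matrix at the three points $m_0\cap m_i$ is diagonal and invertible. By (3.4), every $E_{N_\lambda}$ is trivial on $m_0$, and hence on a general line. Apply this to the finitely many $\lambda\in\Lambda$. For a general line $m$, we find that the zeros of $f_m$ lie outside $\Lambda$. Thus $m$ belongs to $D_{E_\lambda}$ for some, but not all, $\lambda\notin\Lambda$. ∎

### 3.3. Construction in a family

*Proof of Theorem 3.1.* The surfaces $\Sigma_Q$ form a flat projective family over $|\mathcal O_{\mathbb P^2}(3)|=\mathbb P^9$. The spaces $H^i(\Sigma_Q,\mathcal O)=H^i(Q,\mathcal O)$ have dimensions $1,1,0$ for $i=0,1,2$. The relative Picard functor is therefore an algebraic space, smooth of relative dimension 1 over $\mathbb P^9$ [BLR90, §§8.3–8.4]. Over the triangle of Section 3.2, the $N_\lambda$ form a component of the fibre.

Choose $\lambda\notin\Lambda$. Let $(M,y_0)$ be a connected affine étale neighbourhood of the point $N_\lambda$ which carries a universal line bundle. It is a smooth variety of dimension 10.

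Being a pair is an open condition, and so is the triviality of $E_N$ on all fibres of $e\to\ell$. After shrinking $M$, we thus have a family of bundles on $X$ as in Lemma 3.2. Their jumping divisors define a morphism
$$\theta:M\to\operatorname{Div}(S)$$
to the scheme of effective divisors on $S$.

The divisor $\theta(Q,N)$ determines $\mathfrak d(N)$, and hence $Q$. By Proposition 3.5, $y_0$ is therefore isolated in its fibre. Shrinking $M$ again, we may assume that $\theta$ is quasi-finite. We then replace $M$ by the dense open subset where $Q$ is smooth.

*Existence.* Since $M$ dominates $\mathbb P^9$, the divisors $\theta(y)|_C$ fill a subset of $T_3$ of dimension 9. By Lemma 2.2(ii), their linear equivalence classes form a family of dimension at least 5. So the map $M\to J_3$, $y\mapsto[\theta(y)]$, is dominant.

Its fibre over a general $\xi$ has dimension 5 and maps quasi-finitely to $|\xi|$. By Lemma 2.2(i), $\dim|\xi|\le5$. A general $D\in|\xi|$ is therefore of the form $\theta(Q,N)$.

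*At most two bundles.* Let $D=\theta(Q,N)$. Moving along the fibre of $M$ over $Q$, we find a pair $(Q,N')$ with $\mathfrak d(N')=\mathfrak d(N)$ and $D'=\theta(Q,N')\ne D$.

The divisor $D$ is reduced, because its restriction to the ample curve $C$ is reduced. Since $D'\equiv D$ and $D'\ne D$, some component of $D$ is not contained in $D'$. This component is not $C$, so we can choose a line $m\in D\setminus D'$ disjoint from $\ell$. Put
$$W=\pi_*(N'\otimes\mathcal I_{m\cap\Sigma_Q}).$$
This is a bundle of rank 2 on the elliptic curve $Q$. It has colength at most 3 in $\pi_*N'$, so $\chi(W)\ge0$. As $m\notin D'$, criterion (3.4) gives $H^0(W)=0$. Hence $W$ has degree 0. It is semistable, since a line subbundle of positive degree would have a section.

Now let $E$ be any admissible bundle with $D_E=D$. By Lemmas 3.3 and 3.2, $E$ is simple, and $b^*E\simeq E_{N''}$ for a pair $(Q,N'')$ with $\mathfrak d(N'')=\mathfrak d(N')$. The bundles $N''$ and $N'$ have the same degree on every component of every fibre, so $N''=N'\otimes\pi^*\eta$ for some $\eta\in\operatorname{Pic}(Q)$. Their Euler characteristics agree, so $\deg\eta=0$.

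Since $m\in D_E$, criterion (3.4) gives $H^0(W\otimes\eta)\ne0$. Thus $\eta^{-1}$ is a Jordan–Hölder factor of $W$. There are at most two such factors, and $\eta$ determines $E$. ∎

## 4. Proof of Theorems 1.1 and 1.2

*Proof of Theorem 1.2.* (i) Let $\xi\in CH^2(\overline X)^G$ have degree $d$.

If $S$ has a zero-cycle of degree $n$, then $n\xi$ descends. To see this, move the zero-cycle into the open set of good lines, apply Proposition 2.4 over the residue field of each of its points, and push forward to $X$. The lines of a smooth hyperplane section form a zero-cycle of degree 27. So $27\xi$ descends, and it suffices to find an integer $n$ prime to 3 such that $n\xi$ descends.

Suppose that $3\nmid d$. The line bundle $\xi$ on $S$ is defined over $k$. Its self-intersection is a zero-cycle of degree $5d^2$, so we can take $n=5d^2$.

Suppose that $3\mid d$. We show that $2\xi$ descends. Adding a multiple of $H^2$, we may assume that $d=3$. By Lemma 2.3 we may assume that $\xi$ is general in $J_3$. The line bundle $\xi$ is defined over the infinite field $k$, so we can choose $D\in|\xi|$ defined over $k$ to which Theorem 3.1 applies.

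The group $G$ permutes the one or two isomorphism classes of admissible bundles on $\overline X$ with jumping divisor $D$. Let $E$ be one of them. Its class is invariant over an extension $K/k$ of degree at most 2. Since $E$ is simple and $\operatorname{Br}(K)=0$, it is defined over $K$. The push-forward to $X$ of its second Chern class has image $[K:k]\,\xi$ in $CH^2(\overline X)$. Hence $2\xi$ descends.

(ii) The cubic $\overline X$ is rationally connected, and its Picard group and its $l$-adic cohomology in degree 3 are torsion-free. As for every uniruled threefold, $H^3_{nr}(\bar k(X)/\bar k,\mathbb Q/\mathbb Z(2))=0$ [CTV12]. Under these hypotheses, and for $\operatorname{cd}(k)\le3$, [CT15, Théorème 4.1 and Corollaire 4.2] give an exact sequence
$$H^1(G,\operatorname{Pic}\overline X\otimes\bar k^*)\to\frac{H^3_{nr}(k(X)/k,\mathbb Q/\mathbb Z(2))}{H^3(k,\mathbb Q/\mathbb Z(2))}\to\operatorname{coker}\big[CH^2(X)\to CH^2(\overline X)^G\big].$$
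The first group vanishes by Hilbert's Theorem 90, since $\operatorname{Pic}\overline X=\mathbb ZH$. The last vanishes by (i). Finally, $H^3(k,\mathbb Q/\mathbb Z(2))=0$ because $\operatorname{cd}(k)\le1$. ∎

*Proof of Theorem 1.1.* By Tsen's theorem, Theorem 1.2 applies to the generic fibre $X$ of $f$ over $k=\mathbb C(\Gamma)$. A class unramified over $\mathbb C$ is unramified over $k$, so
$$H^3_{nr}(\mathbb C(\mathcal X)/\mathbb C,\mathbb Q/\mathbb Z(2))\subset H^3_{nr}(k(X)/k,\mathbb Q/\mathbb Z(2))=0.$$
Let $g:Y\to\mathcal X$ be a birational morphism with $Y$ smooth and projective. The general fibre of $Y\to\Gamma$ is rationally connected, so $CH_0(Y)$ is supported on a multisection. By (1.1), $Z^4(Y)=0$. Every integral Hodge class $\alpha=g_*g^*\alpha$ of degree 4 on $\mathcal X$ is therefore algebraic. ∎

**Remark 4.1.** The proof never requires a rational point on $X$. Besides function fields of complex curves, Theorem 1.2 covers $\mathbb C((t))$, the maximal unramified extension of a $p$-adic field, and the maximal abelian extension of $\mathbb Q$.
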